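\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Kill}{\mathcal K}
\title[Stationary Navier--Stokes equations on closed manifolds]{Regular solutions of the stationary Navier--Stokes equations on closed manifolds of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $M$ be a closed Riemannian manifold of dimension $n\ge5$, and let the viscosity be any smooth positive function on $M$. We prove that the stationary incompressible Navier--Stokes equations have a regular solution for a force $f\in L^b$, $b>n$, if and only if $f$ is orthogonal to the Killing fields. There is no restriction on the size of the force, on the curvature, or on the dimension. Once the Killing component of the velocity is prescribed, the regular solution is unique for small forces, and the number of regular solutions is finite and odd for generic forces. The proof builds on Ma's finite-exponent estimate for the Bernoulli function. Curvature and variable viscosity add to the Bernoulli equation a source that is quadratic in the velocity. We control this source by a trace inequality, proved by dyadic interpolation between a Morrey bound and the energy. The resulting bound for the positive Bernoulli function is quadratic in the force, which is the optimal growth.
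\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $(M,g)$ be a smooth, closed, connected Riemannian manifold of dimension $n$, and let $\nu\in C^\infty(M)$ be positive. We study the stationary Navier--Stokes system
\begin{equation}\label{eq:NS}
 -\diver(2\nu\Def u)+\nabla_uu+\nabla p=f,\qquad \diver u=0\quad\text{on }M,
\end{equation}
where $(\Def u)_{ij}=\frac12(\nabla_iu_j+\nabla_ju_i)$ is the deformation tensor. This form of the viscous term goes back to Ebin and Marsden \cite{EM}; see \cite{CCD} for a comparison with other choices. Fix $n<b<\infty$. A \emph{regular solution} is a pair $(u,p)\in W^{2,b}\times W^{1,b}$ that solves the system and has $\int_Mp=0$. Its velocity is of class $C^1$, and it is smooth when $f$ is smooth.

The energy bound implies regularity when $n\le4$; see Gerhardt \cite{Gerhardt} for the critical dimension, and Dindo\v{s} and Mitrea \cite{DM} for the low-dimensional theory on subdomains of a manifold. For $n\ge5$ the energy is supercritical. The question is then whether a large force admits any regular solution.

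In flat space this question has a long history. Struwe \cite{Struwe} answered it on $\R^5$ and on the five-dimensional torus. Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR95a,FR95b} treated the torus for $5\le n\le15$, and Li and Yang \cite{LY} treated $\R^n$ in the same range. Wang and Yang \cite{WY} removed the upper bound on $n$ in both settings in 2026. For scale-invariant forces, Bang, Gui, Liu, Wang, and Xie \cite{BGLWX} constructed homogeneous solutions for $4\le n\le16$. Ma \cite{Ma} and, independently, Gui, Liu, Wang, and Xie \cite{GLWX} extended that result to all dimensions. Forward self-similar solutions in high dimensions are studied in \cite{LZZ}.

These works concern a flat metric and a constant viscosity. To our knowledge, the existence of regular solutions of \eqref{eq:NS} for arbitrary large forces has remained open in dimensions $n\ge5$ on curved manifolds, including the round sphere, and also on the flat torus when $\nu$ is not constant. We settle it for every $M$ and every $\nu$.

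Let $\Kill$ be the finite-dimensional space of Killing fields, that is, of solutions of $\Def Z=0$. Let $\Pi$ be the $L^2$-orthogonal projection onto $\Kill$, and put
\[
 \mathcal Y=\{f\in L^b(M;TM):\Pi f=0\}.
\]

\begin{theorem}\label{thm:main}
Let $n\ge5$ and $f\in L^b(M;TM)$. If \eqref{eq:NS} has a regular solution, then $f\in\mathcal Y$. Conversely, fix any $Z\in\Kill$.
\begin{enumerate}
\item For every $f\in\mathcal Y$ there is a regular solution of \eqref{eq:NS} with $\Pi u=Z$. All such solutions satisfy
\[
 \|u\|_{W^{2,b}}+\|p\|_{W^{1,b}}\le C,
\]
where $C$ depends only on $(M,g)$, $\nu$, $b$, and an upper bound for $\|f\|_{L^b}+\|Z\|_{L^2}$.
\item There is $\varepsilon>0$ such that this solution is unique whenever $\|f\|_{L^b}\le\varepsilon$.
\item For every $f$ in an open dense subset of $\mathcal Y$, the number of such solutions is finite and odd.
\end{enumerate}
\end{theorem}

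Part (3) extends to high dimensions the generic finiteness theorem of Foias and Temam \cite{FT}.

Our starting point is the argument of Ma \cite{Ma}, which develops the Bernoulli estimate of \cite{WY}. It has three steps. The weighted pressure identity of Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR94,FR95b} bounds a Morrey norm of the velocity by the positive part $H_+$ of the Bernoulli function. Dyadic interpolation converts this bound into an estimate for the source of the Bernoulli equation. A single power test, in which the transport term vanishes, then bounds $H_+$ in a finite Lebesgue space $L^\theta$ by a sublinear power of itself.

The second step of \cite{Ma} uses the fact that the source $\ip fu$ is linear in $u$. For \eqref{eq:NS} the appropriate Bernoulli function is
\begin{equation}\label{eq:H}
 H=p+\tfrac12|u|^2-2\ip u{\nabla\nu},
\end{equation}
and its equation contains the quadratic source
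\[
 2\nu\Ric(u,u)-2\nabla^2\nu(u,u).
\]
This term destroys the maximum principle. For example, take $\nu=1$ on the round sphere, and let $u$ generate the rotations of one coordinate plane. Then $u$ solves \eqref{eq:NS} with $f=0$, and $H=|u|^2+\text{const}$ is not constant. If one estimates $\nabla(-\Delta)^{-1}|u|^2$ in $L^q$ by the kernel argument of \cite{Ma}, the Morrey bound and the energy give $q<2n/(n-2)$. To reach $\theta>n/2$, the power test needs $q>n/3$. These requirements are incompatible for $n\ge8$.

We keep the three steps but interpolate differently. We decompose $|u|^2$ according to its dyadic size and test each piece directly against $H_+$. Write
\begin{equation}\label{eq:LK}
 \Lambda=1+\|u\|_{L^2}+\|f\|_{L^b},\qquad
 K=\sup_{y\in M,\ \rho>0}\rho^{2-n}\int_{B_\rho(y)}\bigl(|u|^2+|H|\bigr).
\end{equation}
Lemma~\ref{lem:trace} implies, for every $1\le\sigma<2$,
\[
 \int_M|u|^2|w|^\sigma\le C\Lambda^{2-\sigma}(K+\Lambda^2)^{\sigma/2}\|w\|_{W^{1,2}}^\sigma .
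\]
The power test with $H_+^{\beta-1}$ requires exactly this inequality, with $w=H_+^{\beta/2}$ and $\sigma=2-2/\beta$. The finiteness of the exponent, which is a simplification in \cite{Ma}, is therefore essential to our argument: it makes $\sigma<2$. With $\theta=\beta n/(n-2)$, we obtain
\[
 K\le C\bigl(\|H_+\|_{L^\theta}+\Lambda^2\bigr),\qquad
 \|H_+\|_{L^\theta}\le C\Lambda^{2/\beta}(K+\Lambda^2)^{1-1/\beta},
\]
and these two inequalities close in every dimension.

The argument uses no sign or structure of the quadratic source. It therefore applies to the more general system
\begin{equation}\label{eq:NSS}
 -\diver(2\nu\Def u)+\nabla_uu+Su+\nabla p=f,\qquad\diver u=0,
\end{equation}
where $S$ is a bounded measurable field of endomorphisms of $TM$.

\begin{theorem}[Terms of order zero]\label{thm:general}
Let $n\ge5$, $S\in L^\infty$, and $f\in L^b$.
\begin{enumerate}
\item Every regular solution of \eqref{eq:NSS} satisfies, for each $1\le\theta<\infty$,
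\begin{equation}\label{eq:quadratic}
 \|H_+\|_{L^\theta}+K\le C\Lambda^2,
\end{equation}
with $C$ depending only on $(M,g)$, $\nu$, $S$, $b$, and $\theta$. Its norm in $W^{2,b}\times W^{1,b}$ is bounded in terms of $(M,g)$, $\nu$, $S$, $b$, and an upper bound for $\Lambda$.
\item Suppose that
\begin{equation}\label{eq:positive}
 \int_M\bigl(2\nu|\Def v|^2+\ip{Sv}v\bigr)>0
\end{equation}
for every nonzero divergence-free $v\in W^{1,2}$. Then \eqref{eq:NSS} has a regular solution for every $f\in L^b$. The solution is unique for small $f$, and the number of regular solutions is finite and odd for $f$ in an open dense subset of $L^b$.
\end{enumerate}
\end{theorem}

This theorem covers the Hodge and Bochner Laplacians, Darcy friction, and Coriolis forces; see Section~\ref{sec:general}. The power $2$ in \eqref{eq:quadratic} cannot be lowered. On a flat torus with $\nu=1$ and $S=0$, the fields $u=f=\lambda\sin(x_2)e_1$ give $H=\frac12\lambda^2\sin^2x_2$. Our results concern regular solutions on manifolds without boundary. We make no claim about the regularity of an arbitrary weak solution.

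Section~\ref{sec:apriori} establishes \eqref{eq:quadratic}. Section~\ref{sec:existence} derives higher regularity from a Liouville lemma and proves Theorem~\ref{thm:main}. Section~\ref{sec:general} completes the proof of Theorem~\ref{thm:general}.

\section{A priori estimates for regular solutions}\label{sec:apriori}

In this section $n\ge5$, and $(u,p)$ is a regular solution of \eqref{eq:NSS}. The quantities $H$, $\Lambda$, and $K$ are defined by \eqref{eq:H} and \eqref{eq:LK}. Since $b>n$, both $u$ and $H$ are bounded, so $K<\infty$. Constants may depend on $(M,g)$, $\nu$, $S$, $b$, and the exponents in each statement, but not on the solution or the force. Integrals without a domain are taken over $M$. Set
\[
 \omega_{ij}=\nabla_iu_j-\nabla_ju_i,\qquad
 |\omega|^2=\tfrac12\omega_{ij}\omega^{ij},\qquad
 \Phi=f-Su+2\nu\Ric u-2(\nabla^2\nu)u.
\]
Thus $|\Phi|\le|f|+C|u|$.

\begin{lemma}[Pressure and Bernoulli identities]\label{lem:identities}
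For every $\psi\in W^{2,1}(M)$,
\begin{equation}\label{eq:pressure}
 \int\Bigl[\nabla^2\psi(u,u)+\bigl(H-\tfrac12|u|^2\bigr)\Delta\psi\Bigr]=-\int\ip\Phi{\nabla\psi}.
\end{equation}
Moreover, with $F_i=\nu\Phi_i+\nu\omega_{ij}\nabla^j\nu$, we have in distributions
\begin{equation}\label{eq:bernoulli}
 -\diver(\nu\nabla H)+\ip u{\nabla H}+\nu|\omega|^2=\ip\Phi u-\diver F.
\end{equation}
\end{lemma}

\begin{proof}
Put $Y_j=\nabla^i(\nu\omega_{ij})$. Since $\omega$ is antisymmetric and Hessians are symmetric, $\diver Y=0$. We have $2(\Def u)_{ij}=\omega_{ij}+2\nabla_ju_i$, and $\nabla^i\nabla_ju_i=(\Ric u)_j$ because $\diver u=0$. Hence
\[
 \diver(2\nu\Def u)=Y+2\nu\Ric u+2\nabla\ip u{\nabla\nu}-2(\nabla^2\nu)u.
\]
Also $u^i\nabla_iu_j=u^i\omega_{ij}+\frac12\nabla_j|u|^2$. The momentum equation therefore reads
\begin{equation}\label{eq:lamb}
 u^i\omega_{ij}+\nabla_jH=Y_j+\Phi_j.
\end{equation}
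Pair \eqref{eq:lamb} with $\nabla\psi$ for smooth $\psi$, and use $u^i\omega_{ij}=\nabla^i(u_iu_j)-\frac12\nabla_j|u|^2$. The field $Y$ drops out, and we get \eqref{eq:pressure}. The general case follows by density.

Pairing \eqref{eq:lamb} with $u$ gives
\[
 \ip u{\nabla H}=\nabla^i(\nu\omega_{ij}u^j)-\nu|\omega|^2+\ip\Phi u.
\]
By \eqref{eq:lamb} again, $\omega_{ij}u^j=\nabla_iH-Y_i-\Phi_i$. Finally,
\[
 \diver(\nu Y)=Y_j\nabla^j\nu=\nabla^i(\nu\omega_{ij}\nabla^j\nu).
\]
These three formulas give \eqref{eq:bernoulli}.
\end{proof}

\begin{lemma}[Energy bounds]\label{lem:energy}
We have $\|u\|_{W^{1,2}}\le C\Lambda$ and $\|H\|_{L^{n/(n-2)}}\le C\Lambda^2$.
\end{lemma}

\begin{proof}
Testing \eqref{eq:NSS} with $u$ gives $\int2\nu|\Def u|^2=\int\ip{f-Su}u\le C\Lambda^2$. For every divergence-free field $v$, integration by parts yields
\begin{equation}\label{eq:korn}
 2\int|\Def v|^2=\int\bigl(|\nabla v|^2-\Ric(v,v)\bigr).
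\end{equation}
This proves the first bound.

The function $H-\frac12|u|^2=p-2\diver(\nu u)$ has mean zero. Given $\varphi\in L^{n/2}$ with mean $\bar\varphi$, solve $\Delta\psi=\varphi-\bar\varphi$ with $\|\psi\|_{W^{2,n/2}}\le C\|\varphi\|_{L^{n/2}}$. Since $n/2\ge2$, identity \eqref{eq:pressure} gives
\[
 \Bigl|\int\bigl(H-\tfrac12|u|^2\bigr)\varphi\Bigr|
 \le C\bigl(\|u\|_{L^{2n/(n-2)}}^2+\|\Phi\|_{L^2}\bigr)\|\varphi\|_{L^{n/2}}.
\]
Duality and Sobolev embedding prove the second bound.
\end{proof}

The next lemma is a Riemannian form, at the endpoint weight, of the weighted estimate of Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR94,FR95b}. Compare \cite[Lemma 2.10]{LY} and \cite[Section 2]{Ma}.

\begin{lemma}[A Morrey bound]\label{lem:morrey}
For every $\theta>n/2$,
\begin{equation}\label{eq:morrey}
 K\le C\bigl(\|H_+\|_{L^\theta}+\Lambda^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
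Let $0<R\le1$ be less than half the injectivity radius; it will be fixed below. Until then, constants do not depend on $R$. Fix $y\in M$ and $0<\rho<R$. Write $r=d(\cdot,y)$, $B_\rho=B_\rho(y)$, and $u_r=\ip u{\nabla r}$. Choose a smooth function $0\le\chi\le1$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set
\[
 h(r)=\max\{r,\rho\}^{2-n}\chi(r/R),\qquad \psi=-\int_r^\infty t\,h(t)\,dt.
\]
Then $\psi\in C^{1,1}(M)$ and $\nabla\psi=hr\nabla r$. Since $\nabla^2(r^2/2)=g+O(r^2)$,
\[
 \nabla^2\psi=hg+rh'\,dr\otimes dr+O(r^2h).
\]
Substitution in \eqref{eq:pressure} gives
\begin{equation}\label{eq:virial}
 \int\Bigl[\tfrac12|u|^2\bigl((n-2)h+rh'\bigr)-rh'u_r^2-H(nh+rh')\Bigr]\le C\mathcal E,
\end{equation}
where
\[
 \mathcal E=\int_{B_{2R}}\Bigl(\frac{|u|^2+|H|}{r^{n-4}}+\frac{|\Phi|}{r^{n-3}}\Bigr).
\]
The integrand in \eqref{eq:virial} equals
\[
 \rho^{2-n}\Bigl(\frac{n-2}2|u|^2-nH\Bigr)\ \text{ on }B_\rho,\qquad
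 r^{2-n}\bigl((n-2)u_r^2-2H\bigr)\ \text{ on }B_R\setminus B_\rho.
\]
On $B_{2R}\setminus B_R$ its absolute value is at most $CR^{2-n}(|u|^2+|H|)$. Drop the term containing $u_r^2$ on $B_R\setminus B_\rho$, and write $-H=|H|-2H_+$. We obtain
\begin{equation}\label{eq:monotone}
\begin{aligned}
 &\rho^{2-n}\int_{B_\rho}\bigl(|u|^2+|H|\bigr)+\int_{B_R\setminus B_\rho}\frac{|H|}{r^{n-2}}\\
 &\qquad\le C\int_{B_R}\frac{H_+}{r^{n-2}}+CR^{2-n}\int_{B_{2R}}\bigl(|u|^2+|H|\bigr)+C\mathcal E.
\end{aligned}
\end{equation}
The first term on the right is at most $C\|H_+\|_{L^\theta}$, because $\theta>n/2$. The second is at most $CR^{2-n}\Lambda^2$, by Lemma~\ref{lem:energy}. For the third, summation over dyadic annuli and H\"older's inequality give
\[
 \int_{B_{2R}}\frac{|u|^2+|H|}{r^{n-4}}\le CR^2K,\qquad
 \int_{B_{2R}}\frac{|u|}{r^{n-3}}\le CR^2K^{1/2},\qquad
 \int_{B_{2R}}\frac{|f|}{r^{n-3}}\le C\|f\|_{L^b}.
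\]
Balls of radius $\rho\ge R$ contribute at most $CR^{2-n}\Lambda^2$ to the supremum defining $K$. Taking that supremum, we find
\[
 K\le C\|H_+\|_{L^\theta}+CR^{2-n}\Lambda^2+CR^2K.
\]
Fix $R$ so that $CR^2\le\frac12$. Since $K$ is finite, \eqref{eq:morrey} follows.
\end{proof}

\begin{proposition}[The Bernoulli estimate with a quadratic source]\label{prop:head}
Let $n\le\theta<\infty$ and $\beta=(n-2)\theta/n$. Then
\begin{equation}\label{eq:head}
 \|H_+\|_{L^\theta}\le C\Lambda^{2/\beta}(K+\Lambda^2)^{1-1/\beta}.
\end{equation}
\end{proposition}

We need the following trace inequality, which is proved after the proposition. In Euclidean space, trace inequalities with an exponent $\sigma<2$ were characterized by Maz'ya and Netrusov \cite{MN} and by Cascante, Ortega, and Verbitsky \cite{COV}. We give a direct proof, because the dependence of the constant on $K_0$ is what closes our estimates.

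\begin{lemma}\label{lem:trace}
Let $1\le\sigma<2$ and $0<A\le K_0$. Suppose that $V\ge0$ satisfies
\[
 \|V\|_{L^{n/(n-2)}}\le A,\qquad
 \int_{B_\rho(y)}V\le K_0\rho^{n-2}\quad\text{for all }y\in M,\ \rho>0.
\]
Then, for every $w\in W^{1,2}(M)$,
\[
 \int V|w|^\sigma\le CA^{1-\sigma/2}K_0^{\sigma/2}\|w\|_{W^{1,2}}^\sigma,
\]
where $C$ depends only on $(M,g)$ and $\sigma$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:head}]
Note that $\beta\ge3$. Put $w=H_+^{\beta/2}$ and $V=|u|^2+|f|^2$.

\emph{Step 1. The power test.} The function $H_+^{\beta-1}$ belongs to $W^{1,b}$ and is an admissible test function in \eqref{eq:bernoulli}. The transport term vanishes because $\diver u=0$. Thus
\[
 (\beta-1)\int\nu H_+^{\beta-2}|\nabla H|^2+\int\nu|\omega|^2H_+^{\beta-1}
 =\int\ip\Phi uH_+^{\beta-1}+(\beta-1)\int H_+^{\beta-2}\ip F{\nabla H}.
\]
We have $|\ip\Phi u|\le CV$ and $|F|^2\le C(V+|\omega|^2)$. Young's inequality gives
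\[
 \frac{\beta-1}2\int\nu H_+^{\beta-2}|\nabla H|^2+\int\nu|\omega|^2H_+^{\beta-1}
 \le C\int VH_+^{\beta-1}+C\int\bigl(V+|\omega|^2\bigr)H_+^{\beta-2}.
\]
In the last integral use $H_+^{\beta-2}\le\delta H_+^{\beta-1}+C_\delta$. For small $\delta$, the term $C\delta\int|\omega|^2H_+^{\beta-1}$ is absorbed on the left. By Lemma~\ref{lem:energy},
\[
 \|\nabla w\|_{L^2}^2\le C\int Vw^{2-2/\beta}+C\Lambda^2.
\]
Sobolev embedding gives
\begin{equation}\label{eq:sobolev}
 \|H_+\|_{L^\theta}^\beta=\|w\|_{L^{2n/(n-2)}}^2\le C\|w\|_{W^{1,2}}^2.
\end{equation}
Since $1<\beta<\theta$, interpolation and Lemma~\ref{lem:energy} yield, for every $\delta>0$,
\[
 \|w\|_{L^2}^2=\|H_+\|_{L^\beta}^\beta\le\delta\|H_+\|_{L^\theta}^\beta+C_\delta\Lambda^{2\beta}.
\]
Taking $\delta$ small and recalling that $\Lambda\ge1$, we conclude that
\begin{equation}\label{eq:power}
 \|w\|_{W^{1,2}}^2\le C\int Vw^{2-2/\beta}+C\Lambda^{2\beta}.
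\end{equation}

\emph{Step 2. The quadratic source.} Since $2n/(n-2)<n<b$, Lemma~\ref{lem:energy} gives $\|V\|_{L^{n/(n-2)}}\le C\Lambda^2$. By H\"older's inequality,
\[
 \int_{B_\rho(y)}V\le K\rho^{n-2}+\|f\|_{L^n}^2|B_\rho(y)|^{1-2/n}\le C(K+\Lambda^2)\rho^{n-2}.
\]
Apply Lemma~\ref{lem:trace} with $\sigma=2-2/\beta$, $A=C\Lambda^2$, and $K_0=C(K+\L^{\vphantom2}\ambda^2)$, that is, with $K_0$ a constant multiple of $K+\Lambda^2$. Set
\[
 N=\|w\|_{W^{1,2}}^{2/\beta},\qquad Q=\Lambda^{2/\beta}(K+\Lambda^2)^{1-1/\beta}.
\]
Since $Q\ge\Lambda^2$, inequality \eqref{eq:power} becomes $N^\beta\le CQN^{\beta-1}+CQ^\beta$. Hence $N\le CQ$, and \eqref{eq:sobolev} gives \eqref{eq:head}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
After dividing $V$ by $A$, we may assume $A=1\le K_0$. By density and Fatou's lemma, we may assume that $w$ is smooth. Write $V=\sum_{j\ge0}V_j$, where
\[
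 V_0=V\mathbf 1_{\{V\le1\}},\qquad V_j=V\mathbf 1_{\{4^{j-1}<V\le4^j\}}\quad(j\ge1).
\]
The bound in $L^{n/(n-2)}$ implies that the masses decay geometrically:
\begin{equation}\label{eq:mass}
 \int V_j\le C\,4^{-2j/(n-2)}.
\end{equation}

In contrast, the potentials of the $V_j$ grow at most linearly in $j$. Use $V_j\le4^j$ on $B_{2^{-j}}(x)$, and use the Morrey bound on each of the at most $j+C$ dyadic annuli outside this ball. This gives
\[
 \sup_{x\in M}\int\frac{V_j(y)}{d(x,y)^{n-2}}\,dy\le CK_0(j+1).
\]
Let $G$ be the Green function of $-\Delta$ on $M$, normalized to have mean zero. It satisfies $|G(x,y)|\le Cd(x,y)^{2-n}$; see \cite[Theorem 4.13]{Aubin}. The function $\varphi_j(x)=\int G(x,y)V_j(y)\,dy$ is of class $C^1$, and
\[
 -\Delta\varphi_j=V_j-\bar V_j,\qquad |\varphi_j|\le\kappa_j:=CK_0(j+1),
\]
where the mean $\bar V_j$ is at most $C$ by \eqref{eq:mass}. Put $z=\varphi_j+2\kappa_j$, so that $\kappa_j\le z\le3\kappa_j$. Testing the equation with $w^2/z$ gives
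\[
 \int(V_j-\bar V_j)\frac{w^2}z
 =\int\Bigl(\frac{2w}z\ip{\nabla z}{\nabla w}-\frac{w^2}{z^2}|\nabla z|^2\Bigr)\le\int|\nabla w|^2.
\]
We arrive at the classical form bound for a function with bounded potential,
\begin{equation}\label{eq:form}
 \int V_jw^2\le CK_0(j+1)\|w\|_{W^{1,2}}^2.
\end{equation}

Now interpolate between \eqref{eq:mass} and \eqref{eq:form}. H\"older's inequality for the measure $V_j\,dx$ yields
\[
 \int V_j|w|^\sigma\le\Bigl(\int V_jw^2\Bigr)^{\sigma/2}\Bigl(\int V_j\Bigr)^{1-\sigma/2}
 \le CK_0^{\sigma/2}(j+1)^{\sigma/2}4^{-j(2-\sigma)/(n-2)}\|w\|_{W^{1,2}}^\sigma.
\]
The right side is summable in $j$ because $\sigma<2$.
\end{proof}

\begin{proposition}\label{prop:apriori}
Estimate \eqref{eq:quadratic} holds for every $1\le\theta<\infty$.
\end{proposition}

\begin{proof}
Since $M$ has finite volume, we may assume $\theta\ge n$. Lemma~\ref{lem:morrey} and Proposition~\ref{prop:head} give
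\[
 K+\Lambda^2\le C\bigl(\|H_+\|_{L^\theta}+\Lambda^2\bigr)\le C\Lambda^{2/\beta}(K+\Lambda^2)^{1-1/\beta}.
\]
Hence $K+\Lambda^2\le C\Lambda^2$. Inserting this in \eqref{eq:head} bounds $\|H_+\|_{L^\theta}$.
\end{proof}

\section{Proof of the existence theorem}\label{sec:existence}

In flat space, the passage from the Bernoulli estimate to classical bounds is supplied by \cite[Proposition 2.3]{LY}. That result does not cover variable coefficients, so we use a blow-up argument and the following Liouville lemma. Its proof uses dyadic interpolation as in the kernel estimates of \cite{Ma}. For a related rigidity theorem in dimension five, see \cite{CWWYY}.

\begin{lemma}\label{lem:liouville}
Let $n\ge5$, and let $(U,P)$ be a smooth solution of
\[
 -\Delta U+(U\cdot\nabla)U+\nabla P=0,\qquad\diver U=0\quad\text{in }\R^n.
\]
Suppose that $W=-P-\frac12|U|^2$ is nonnegative and that
\begin{equation}\label{eq:liouville-morrey}
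 \sup_{y\in\R^n,\ \rho>0}\rho^{2-n}\int_{B_\rho(y)}\bigl(|U|^2+W\bigr)<\infty.
\end{equation}
Then $U=0$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on the supremum in \eqref{eq:liouville-morrey}. The derivation of \eqref{eq:monotone} applies with $H=-W$. The term $\mathcal E$ is absent, since the metric is flat and $\Phi=0$. Thus, for all $0<\rho<R$,
\begin{equation}\label{eq:flat}
 \rho^{2-n}\int_{B_\rho}|U|^2+\int_{B_R\setminus B_\rho}\frac W{|x|^{n-2}}
 \le CR^{2-n}\int_{B_{2R}}\bigl(|U|^2+W\bigr),
\end{equation}
where the balls are centered at the origin. The right side is bounded, so $W|x|^{2-n}$ is integrable on $\R^n$. By dominated convergence,
\[
 \epsilon(R):=R^{2-n}\int_{B_R}W\longrightarrow0\qquad(R\to\infty).
\]
In view of \eqref{eq:flat}, it remains to show that $R^{2-n}\int_{B_R}|U|^2\to0$.

\emph{Step 1. Decay of the vorticity.} Let $\Omega_{ij}=\partial_iU_j-\partial_jU_i$. Identity \eqref{eq:bernoulli} reads $-\Delta W+U\cdot\nabla W=|\Omega|^2$. For $\delta>0$, the function $z=(W+\delta)^{1/2}$ therefore satisfies
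\[
 -\Delta z+U\cdot\nabla z\ge\frac{|\Omega|^2}{2z}.
\]
Test this inequality with a cutoff equal to $1$ on $B_R$ and supported in $B_{2R}$. We get
\[
 \int_{B_R}\frac{|\Omega|^2}z\le C\int_{B_{2R}}z\bigl(R^{-2}+R^{-1}|U|\bigr).
\]
By \eqref{eq:liouville-morrey} and the Cauchy--Schwarz inequality, the limit of the right side as $\delta\to0$ is at most $CR^{n-3}$. H\"older's inequality gives
\[
 \int_{B_R}|\Omega|^{4/3}\le\Bigl(\int_{B_R}\frac{|\Omega|^2}z\Bigr)^{2/3}\Bigl(\int_{B_R}z^2\Bigr)^{1/3}.
\]
Letting $\delta\to0$, we obtain
\begin{equation}\label{eq:vorticity}
 \int_{B_R}|\Omega|^{4/3}\le CR^{n-8/3}\epsilon(R)^{1/3}.
\end{equation}

\emph{Step 2. Decay of the velocity.} Let $\eta$ be a radial mollifier supported in $B_1$, and write $\eta_\rho=\rho^{-n}\eta(\cdot/\rho)$. The function $\eta_1-\eta_2$ is radial and has integral zero. By Newton's theorem, it equals $\Delta\xi$ for a smooth function $\xi$ supported in $\overline{B_2}$. With $\xi_\rho=\rho^{-n}\xi(\cdot/\rho)$, set
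\[
 T_\rho=(\eta_\rho-\eta_{2\rho})*U=\rho^2\xi_\rho*\Delta U.
\]
From \eqref{eq:liouville-morrey} and the identity $\Delta U_j=\partial_i\Omega_{ij}$ we get
\[
 |\eta_\rho*U|+|T_\rho|\le\frac C\rho,\qquad
 |T_\rho(x)|\le C\rho^{1-n}\int_{B_{2\rho}(x)}|\Omega|.
\]
Fix $L\ge1$. For $\rho\le LR$, the second bound gives $\|T_\rho\|_{L^{4/3}(B_R)}\le C\rho\|\Omega\|_{L^{4/3}(B_{3LR})}$. Interpolating with the first bound and using \eqref{eq:vorticity}, we find
\[
 \int_{B_R}|T_\rho|^2\le C\rho^{2/3}(LR)^{n-8/3}\epsilon(3LR)^{1/3}.
\]
Since $U=\eta_{LR}*U+\sum_{j\ge1}T_{2^{-j}LR}$, summation gives
\[
 R^{1-n/2}\|U\|_{L^2(B_R)}\le\frac CL+CL^{n/2-1}\epsilon(3LR)^{1/6}.
\]
Let first $R\to\infty$ and then $L\to\infty$. This proves the required decay.
\end{proof}

We also recall the interior estimate for elliptic systems of Agmon, Douglis, and Nirenberg \cite[Section 10]{ADN}, in the case we need. Let $g$ and $\nu$ be a smooth metric and a smooth positive function on the coordinate ball $B_2\subset\R^n$. Suppose that $(v,q)\in W^{2,b}\times W^{1,b}$ solves
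\[
 -\diver(2\nu\Def v)+\nabla_av+Sv+\nabla q=h,\qquad\diver v=0,
\]
with $a,S\in L^\infty$. Then
\begin{equation}\label{eq:ADN}
 \|v\|_{W^{2,b}(B_1)}+\|q\|_{W^{1,b}(B_1)}
 \le C\bigl(\|h\|_{L^b(B_2)}+\|v\|_{L^1(B_2)}+\|q\|_{L^1(B_2)}\bigr).
\end{equation}
The lower norms have been reduced to $L^1$ by the usual interpolation. The constant depends only on $n$, $b$, bounds for $a$ and $S$, and $C^2$ bounds and positive lower bounds for $g$ and $\nu$.

\begin{proposition}\label{prop:classical}
For each $\Lambda_0$, the regular solutions of \eqref{eq:NSS} with $\Lambda\le\Lambda_0$ form a bounded set in $W^{2,b}\times W^{1,b}$, uniformly in the force.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:energy} bounds $u$ and $p$ in $L^1$. By \eqref{eq:ADN} with $a=u$ in finitely many charts, it suffices to bound $\|u\|_{L^\infty}$. Suppose, to the contrary, that there are regular solutions $(u_k,p_k)$ with forces $f_k$, with $\Lambda\le\Lambda_0$, and with
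\[
 N_k=\|u_k\|_{L^\infty}=|u_k(y_k)|\longrightarrow\infty.
\]
In normal coordinates centered at $y_k$, define
\[
 U_k(x)=N_k^{-1}u_k(x/N_k),\qquad P_k(x)=N_k^{-2}p_k(x/N_k).
\]
These fields solve \eqref{eq:NSS} on balls that exhaust $\R^n$. The metric has components $g_{ij}(x/N_k)$, the viscosity is $\nu_k(x)=\nu(x/N_k)$, the coefficient of order zero is $N_k^{-2}S(x/N_k)$, and the force is $N_k^{-3}f_k(x/N_k)$. Along a subsequence, the metrics converge smoothly on compact sets to the Euclidean metric, and $\nu_k$ converges in the same sense to a constant $\nu_0>0$. The coefficient of order zero tends to zero uniformly. The $L^b$ norm of the force is $O(N_k^{n/b-3})$.

Let $H_k$ be the Bernoulli function of $(U_k,P_k)$, computed with the rescaled metric and viscosity. The quantity defining $K$ is invariant under this scaling. Proposition~\ref{prop:apriori} with $\theta=n$ therefore gives, for each fixed ball $B_\rho(y)\subset\R^n$ and all large $k$,
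\[
 \int_{B_\rho(y)}\bigl(|U_k|^2+|H_k|\bigr)\le C\rho^{n-2},\qquad
 \|(H_k)_+\|_{L^n(B_\rho(y))}\le CN_k^{-1},
\]
with $C$ independent of the ball and of $k$. In particular, $P_k$ is bounded in $L^1_{\rm loc}$. Since $|U_k|\le1$, estimate \eqref{eq:ADN} bounds $(U_k,P_k)$ in $W^{2,b}_{\rm loc}\times W^{1,b}_{\rm loc}$.

A subsequence thus converges in $C^1_{\rm loc}\times C^0_{\rm loc}$ to a solution $(U,P)$ of the unforced Euclidean system with viscosity $\nu_0$. This solution is smooth by Schauder estimates, and $|U(0)|=1$. Because $\nabla\nu_k\to0$, the functions $H_k$ converge locally uniformly to $P+\frac12|U|^2$, which is therefore nonpositive. The pair $(U/\nu_0,P/\nu_0^2)$ satisfies the hypotheses of Lemma~\ref{lem:liouville}. Hence $U=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Killing fields are divergence-free. For $Z'\in\Kill$ and any divergence-free $u\in C^1$,
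\begin{equation}\label{eq:killing}
 \int\ip{\nabla_uu}{Z'}=-\int(\Def Z')(u,u)=0.
\end{equation}
The viscous and pressure terms in \eqref{eq:NS} are also orthogonal to $Z'$. Thus $f\in\mathcal Y$ is necessary.

\emph{(1) Existence and bounds.} By \eqref{eq:korn} and Rellich's theorem, Korn's inequality
\begin{equation}\label{eq:coercive}
 \|v\|_{W^{1,2}}\le C\|\Def v\|_{L^2}
\end{equation}
holds for divergence-free $v$ with $\Pi v=0$. Let $f\in\mathcal Y$, and let $u=Z+v$ be a regular solution with $\Pi v=0$. The energy identity gives $\int2\nu|\Def v|^2=\int\ip fv$, so
\begin{equation}\label{eq:v-energy}
 \|v\|_{W^{1,2}}\le C\|f\|_{L^2}.
\end{equation}
Consequently $\Lambda\le C(1+\|f\|_{L^b}+\|Z\|_{L^2})$, and Proposition~\ref{prop:classical} with $S=0$ proves the stated bound.

For existence we use Leray--Schauder degree theory, as in \cite{LY}. Define
\[
 \mathcal X=\Bigl\{(v,p)\in W^{2,b}\times W^{1,b}:\ \diver v=0,\ \Pi v=0,\ \int p=0\Bigr\},
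\]
and let $\mathcal L(v,p)=-\diver(2\nu\Def v)+\nabla p$. By \eqref{eq:coercive}, the Lax--Milgram theorem, and linear Stokes regularity, $\mathcal L:\mathcal X\to\mathcal Y$ is an isomorphism. For $0\le t\le1$, put
\[
 \mathcal B_t(v,p)=\nabla_{tZ+v}(tZ+v).
\]
This map takes values in $\mathcal Y$ by \eqref{eq:killing}. It is continuous and compact on $[0,1]\times\mathcal X$, because $W^{2,b}$ embeds compactly in $C^1$. A zero of
\[
 I+\mathcal L^{-1}(\mathcal B_t-tf)
\]
is a regular solution with force $tf$ and Killing component $tZ$. By the bound just proved, all such zeros lie in a fixed open ball of $\mathcal X$ centered at the origin. For $0\le s\le1$, the only zero of $I+s\mathcal L^{-1}\mathcal B_0$ is the origin, as one sees by testing with $v$. Homotopy invariance \cite[Chapter 2]{Nirenberg} shows that $I+\mathcal L^{-1}(\mathcal B_1-f)$ has degree one on this ball. Hence it has a zero.

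\emph{(2) Uniqueness for small forces.} For $\|f\|_{L^b}\le1$, the fields $v=u-Z$ are bounded in $W^{2,b}$. Interpolating with \eqref{eq:v-energy}, we see that $\|v\|_{C^1}\to0$ as $\|f\|_{L^b}\to0$, uniformly over all regular solutions with $\Pi u=Z$. Let $u_i=Z+v_i$, $i=1,2$, be two solutions with the same force, and put $w=v_1-v_2$. Subtract the equations and test with $w$. Since $\Def Z=0$,
\[
 \int2\nu|\Def w|^2=-\int\ip{\nabla_wu_2}w=-\int(\Def v_2)(w,w)\le C\|v_2\|_{C^1}\|w\|_{L^2}^2.
\]
For small $f$, inequality \eqref{eq:coercive} forces $w=0$. The normalized pressures then agree as well.

\emph{(3) Generic finiteness.} We follow the argument of \cite{FT}. The map $\mathcal N=\mathcal L+\mathcal B_1:\mathcal X\to\mathcal Y$ is a smooth Fredholm map of index zero between separable Banach spaces. It is proper. Indeed, if $\mathcal N(v_k,p_k)$ converges, then $(v_k,p_k)$ is bounded by part (1). A subsequence of $\mathcal B_1(v_k,p_k)$ then converges, and so does the corresponding subsequence of $(v_k,p_k)$.

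The regular values of $\mathcal N$ are therefore open, and they are dense by the Sard--Smale theorem \cite{Smale}. The preimage of a regular value is compact and discrete, hence finite. Each of its points has index $\pm1$, and the indices add up to the degree, which is one. Thus the number of points is odd.
\end{proof}

\section{The problem with a term of order zero}\label{sec:general}

The estimates of the preceding sections were proved for \eqref{eq:NSS} with arbitrary bounded $S$. The only remaining issue is a bound for $\|u\|_{L^2}$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Part (1) consists of Propositions~\ref{prop:apriori} and~\ref{prop:classical}.

For part (2), identity \eqref{eq:korn} shows that the form in \eqref{eq:positive} is bounded below by $c\|v\|_{W^{1,2}}^2-C\|v\|_{L^2}^2$ on divergence-free fields, with $c>0$. The form is weakly lower semicontinuous and strictly positive. Rellich's theorem therefore gives
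\begin{equation}\label{eq:coercive-S}
 \|v\|_{W^{1,2}}^2\le C\int\bigl(2\nu|\Def v|^2+\ip{Sv}v\bigr)\qquad\text{when }\diver v=0.
\end{equation}
Thus every regular solution satisfies $\|u\|_{W^{1,2}}\le C\|f\|_{L^2}$, and part (1) bounds it in $W^{2,b}\times W^{1,b}$ in terms of $\|f\|_{L^b}$. By \eqref{eq:coercive-S}, the operator
\[
 (v,p)\longmapsto-\diver(2\nu\Def v)+Sv+\nabla p
\]
is an isomorphism from $\{(v,p)\in W^{2,b}\times W^{1,b}:\diver v=0,\ \int p=0\}$ onto $L^b$. Steps (1)--(3) in the proof of Theorem~\ref{thm:main} now apply with this operator in place of $\mathcal L$, with $Z=0$ and $\Pi=0$, and with \eqref{eq:coercive-S} in place of \eqref{eq:coercive}.
\end{proof}

We close with three cases in which \eqref{eq:positive} holds. First, let $\nu$ be constant and $S=2\nu\Ric$. The viscous operator is then $\nu$ times the Hodge Laplacian. By \eqref{eq:korn}, the form in \eqref{eq:positive} equals $\nu\int(|\nabla v|^2+\Ric(v,v))=\nu\int|dv^\flat|^2$, which is positive exactly when the first Betti number of $M$ vanishes. Second, let $\nu$ be constant and $S=\nu\Ric$. This gives the Bochner Laplacian, and \eqref{eq:positive} holds exactly when $M$ has no nonzero parallel vector field. Third, \eqref{eq:positive} holds on every $M$ and for every $\nu$ if the symmetric part of $S$ is positive definite. This includes anisotropic Darcy friction combined with an arbitrary bounded Coriolis term.

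\end{document}
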